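\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=30mm, right=30mm, top=30mm, bottom=20mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\dd}{{\mathcal D}}
\newcommand{\lk}{{\mathcal L}}

\title{A short proof of the Erd\H os Matching Conjecture for almost perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolupaev and Kupavskii proved that a family of $k$-subsets of an $n$-set with no $s+1$ pairwise disjoint members has size at most $\binom{(s+1)k-1}{k}$, provided that $k\ge5$, $s>101k^3$ and $(s+1)k\le n<(s+1)(k+\frac1{100k})$. We give a short proof based on one double counting. It works for all $k\ge2$ in the wider range $(s+1)k\le n\le(s+1)(k+\frac1{2k+1})-1$, with no separate condition on $s$.
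\end{abstract}

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and let $\binom Xk$ be the family of $k$-element subsets of a set $X$. The \emph{matching number} $\nu(\ff)$ of a family $\ff$ is the size of its largest subfamily of pairwise disjoint sets.

Let $n\ge(s+1)k$. One can force $\nu(\ff)\le s$ by leaving too few elements for $s+1$ disjoint sets, or by making every set meet $[s]$. This gives the families
\begin{equation}
\aaa=\binom{[(s+1)k-1]}{k},\qquad
\bb=\Big\{B\in\binom{[n]}k: B\cap[s]\ne\varnothing\Big\}.
\end{equation}
The Erd\H os Matching Conjecture, posed in 1965, says that one of them is optimal.

\begin{conjecture}[Erd\H os \cite{E}]
If $n\ge(s+1)k$, then every $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$ has size at most $\max\{|\aaa|,|\bb|\}$.
\end{conjecture}

For the range where $\bb$ is the larger family, see \cite{F13,FK} and the references there. This note concerns the other end, where $n$ is close to $(s+1)k$. The case $n=(s+1)k$ goes back to Kleitman \cite{Kl}. Frankl \cite{F17} showed that $\aaa$ remains optimal for $s>k$ and $n<(s+1)(k+k^{-2k-1}/2)$. Kolupaev and Kupavskii refined his method and obtained the following.

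\begin{theorem}[Kolupaev and Kupavskii \cite{KK}]\label{thKK}
Suppose that $k\ge5$, $s>101k^3$ and $(s+1)k\le n<(s+1)(k+\frac1{100k})$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $|\ff|\le|\aaa|$.
\end{theorem}

Several preprints of 2026 go much further for large parameters. Chi, Sun and Wang \cite{CSW} prove the conjecture for $s\ge s_0(k)$. Wen and Lv prove it for $s$ above an absolute constant (see the account in \cite[Section~1.1]{L}). Iarovikova et al.\ \cite{I} and Ling \cite{L} prove it for all but finitely many triples $(n,k,s)$. These arguments are long, and their thresholds are unspecified or very large. (A proof of the whole conjecture is claimed in \cite{M}, but \cite{I,L} treat the general case as unresolved.) We use none of these results.

Our aim is a simple proof of Theorem~\ref{thKK}. The argument gives somewhat more.

\begin{theorem}\label{thmain}
Suppose that $k\ge2$, $s\ge1$ and $(s+1)k\le n\le(s+1)(k+\frac1{2k+1})-1$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $|\ff|\le|\aaa|$.
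\end{theorem}

This contains Theorem~\ref{thKK}, since $s>101k^3$ gives
$\frac{s+1}{100k}+1\le\frac{s+1}{50k}\le\frac{s+1}{2k+1}$.

From \cite{F17,KK} we keep the use of shifting and the idea of fixing $s$ disjoint members of $\ff$ and repartitioning about $k$ of them at a time. Cyclic shifts are used for such repartitions in \cite{KK}, and an exchange of a similar kind underlies the minimum degree theorem of Daykin and H\"aggkvist \cite{DH}. Our count is a local version of Kleitman's averaging over partitions. For large $s$ and families close to $\aaa$, an estimate related to Proposition~\ref{prkey} appears in \cite[Appendix~C]{I}.

The simplification comes from the choice of the repartitions. In \cite{KK} the new parts are full or almost full transversals of the fixed sets. Sets of other shapes then have to be weighted, estimated, and excluded in several rounds. We use partitions in which \emph{all parts have the same shape}. Each shape is then compared only with itself, and the same count applies to all of them.

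\section{Definitions and set-up}
Put
\[
t=s+1,\qquad m=tk,\qquad r=n-m+1.
\]
Thus $\aaa=\binom{[m-1]}k$, and the hypothesis of Theorem~\ref{thmain} reads $1\le r\le t/(2k+1)$. In particular, $t>k$.

\subsection{Shifting and blocks}
A family is \emph{shifted} if, whenever an element of one of its members is replaced by a smaller element outside that member, the resulting set is again in the family. The only outside fact we need is the standard one that for every family in $\binom{[n]}k$ there is a shifted family in $\binom{[n]}k$ of the same size and with no larger matching number \cite{F87}. So let $\ff\subset\binom{[n]}k$ be shifted and of maximum size among all families with matching number at most $s$. Define
\begin{equation}
\dd=\aaa\setminus\ff,\qquad \lk=\{F\in\ff:\max F=m\}.
\end{equation}
We have to show that $|\ff\setminus\aaa|\le|\dd|$, and we do it by comparing both sides with $|\lk|$.

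Let $G_0=\{t,2t,\ldots,kt\}$, and note that $m\in G_0$.

\begin{claim}\label{prblocks}
There are $G_1,\ldots,G_s\in\ff$ such that $G_0,G_1,\ldots,G_s$ partition $[m]$.
\end{claim}
\begin{proof}
If $G_0\in\ff$, then by shiftedness $\ff$ contains the $s+1$ disjoint sets $\{t-j,2t-j,\ldots,kt-j\}$, $0\le j\le s$. Hence $G_0\notin\ff$. By the maximality of $\ff$, there are $G_1,\ldots,G_s\in\ff$ such that $G_0,\ldots,G_s$ are pairwise disjoint. These sets cover exactly $m$ elements. As long as one of them contains an element larger than $m$, replace that element by an uncovered element of $[m]$. By shiftedness, $G_1,\ldots,G_s$ stay in $\ff$.
\end{proof}

We fix this partition and call $G_0,\ldots,G_s$ the \emph{blocks}. Let $\dd'$ consist of the members of $\dd$ that meet $G_0$.

\begin{claim}\label{prdeg}
$|\dd'|\le\frac kt|\dd|$.
\end{claim}
\begin{proof}
Let $d(x)$ be the number of members of $\dd$ containing $x$. If $x<y\le m-1$, $D\in\dd$, $x\in D$ and $y\notin D$, then $(D\setminus\{x\})\cup\{y\}\in\dd$ by shiftedness. Hence $d(1)\le\dots\le d(m-1)$. No member of $\dd$ contains $m$, so
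\[
|\dd'|\le\sum_{i=1}^{k-1}d(it)\le\frac1t\sum_{x=t}^{m-1}d(x)\le\frac kt|\dd|.\qedhere
\]
\end{proof}

\subsection{Shapes and tilings}
The \emph{shape} of a $k$-set $E\subset[m]$ is the multiset of the non-zero numbers among $|E\cap G_0|,\ldots,|E\cap G_s|$. A \emph{tiling} is a family of $k$ pairwise disjoint $k$-sets, all of the same shape, whose union is a union of $k$ blocks. We say that the tiling \emph{covers} these blocks.

\begin{claim}\label{prtile}
All $k$-sets of a given shape belong to the same positive number of tilings.
\end{claim}
\begin{proof}
The permutations of $[m]$ that map blocks to blocks preserve tilings and act transitively on the sets of each shape. It is therefore enough to find one tiling of the given shape. Pad the shape with zeros to a sequence $a_1,\ldots,a_k$, whose sum is $k$. For each $i\in[k]$, split $G_i$ into parts $G_{i,1},\ldots,G_{i,k}$, possibly empty, with $|G_{i,j}|=a_{i+j}$, where $i+j$ is read modulo $k$. The sets $G_{1,j}\cup\dots\cup G_{k,j}$, $j\in[k]$, form such a tiling.
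\end{proof}

\section{Proof of Theorem~\ref{thmain}}
\subsection{Counting tilings}
The next inequality is the heart of the proof.

\begin{claim}\label{prkey}
$|\lk|\le\frac{2k}t|\dd|$.
\end{claim}
\begin{proof}
Fix a shape $\tau$, and let $\lk_\tau,\dd_\tau,\dd'_\tau$ consist of the sets of shape $\tau$ in $\lk,\dd,\dd'$, respectively. By Proposition~\ref{prtile}, each set of shape $\tau$ belongs to the same number $N>0$ of tilings. All members of $\lk$ contain $m$, so no tiling has two of them. Thus exactly $N|\lk_\tau|$ tilings contain a member of $\lk_\tau$.

\emph{Each of these tilings covers $G_0$ and contains a member of $\dd_\tau$.} Indeed, it covers $G_0$ because $m\in G_0$, so the $t-k$ blocks that it does not cover belong to $\ff$. Since $\nu(\ff)<t$, one of the $k$ sets of the tiling is not in $\ff$. This set is disjoint from the member of $\lk_\tau$, so it avoids $m$ and lies in $\dd_\tau$.

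Now take $D\in\dd_\tau$ and count the tilings that contain $D$ and cover $G_0$. If $D\in\dd'_\tau$, there are $N$ of them. Otherwise $D$ meets some number $c$ of blocks, and $G_0$ is among the other $t-c$. Every tiling containing $D$ covers exactly $k-c$ of these $t-c$ blocks, and by symmetry each of them is covered equally often. So in this case the count is $\frac{k-c}{t-c}N\le\frac ktN$. Altogether,
\[
N|\lk_\tau|\le N|\dd'_\tau|+\frac ktN|\dd_\tau|.
\]
Dividing by $N$ and summing over $\tau$, we get $|\lk|\le|\dd'|+\frac kt|\dd|$. Proposition~\ref{prdeg} completes the proof.
\end{proof}

\subsection{Sets outside $\aaa$}
\begin{claim}\label{prout}
$|\ff\setminus\aaa|\le\frac{rt}{t-r}|\lk|$.
\end{claim}
\begin{proof}
Choose $F\in\binom{[n]}k\setminus\aaa$ uniformly at random. Then choose $F'$ uniformly among the $k$-subsets of $[m]$ that contain $(F\cap[m])\cup\{m\}$. The distribution of $F'$ is invariant under permutations of $[m-1]$, so $F'$ is uniform among the $\binom{m-1}{k-1}$ sets of size $k$ with maximum $m$. As $F'$ arises from $F$ by replacing the elements larger than $m$ by smaller ones, $F\in\ff$ implies $F'\in\lk$. Therefore
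\begin{equation}\label{eqdens}
\frac{|\ff\setminus\aaa|}{\binom nk-|\aaa|}\le\frac{|\lk|}{\binom{m-1}{k-1}}.
\end{equation}
Every $k$-set outside $\aaa$ contains one of the $r$ elements $m,\ldots,n$, so $\binom nk-|\aaa|\le r\binom{n-1}{k-1}$. A random $(k-1)$-subset of $[n-1]$ contains a given element with probability $\frac{k-1}{n-1}\le\frac kn\le\frac1t$. The union bound over the elements of $[n-1]\setminus[m-1]$ thus gives $\binom{m-1}{k-1}\ge(1-\frac rt)\binom{n-1}{k-1}$. Substituting these two bounds into \eqref{eqdens} proves the proposition.
\end{proof}

\subsection{Concluding the proof}
Propositions~\ref{prout} and~\ref{prkey}, together with $(2k+1)r\le t$, give
\[
|\ff\setminus\aaa|\le\frac{rt}{t-r}\cdot\frac{2k}t\,|\dd|=\frac{2kr}{t-r}\,|\dd|\le|\dd|=|\aaa\setminus\ff|.
\]
Hence $|\ff|\le|\aaa|$. This proves Theorem~\ref{thmain}, and with it Theorem~\ref{thKK}.\qed

\end{document}
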